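\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,left=80pt,right=80pt,top=90pt,bottom=93pt]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\lh}{\lambda_h}
\newcommand{\ls}{\lambda_s}
\newcommand{\lhs}{\lambda_{hs}}
\newcommand{\lc}{\lambda_c}
\newcommand{\Mcal}{{\cal M}}
\newcommand{\diag}{\mathop{\rm diag}}

\begin{document}

\begin{center}
{\Large\bf Any number of Higgs bosons from the Higgs portal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We consider the Higgs portal with any number of singlet scalars, each with its own spontaneously broken Z$_2$ symmetry. The mass eigenstates have masses $m_k$ and couplings $\xi_k$ relative to the Standard Model (SM) Higgs boson. Treating the new couplings at one loop, we show analytically that stability and perturbativity up to the Planck scale confine $S=\sum_k\xi_k^2(m_k^2-m_1^2)$ to a window. If the SM is metastable and the 125~GeV state is the lightest, this window stays away from zero uniformly in the number of singlets and in their couplings. For central SM inputs, $\sqrt S$ must exceed 22.9~GeV for one singlet, 17.3~GeV for two, and 5.7~GeV for any number. Conversely, every spectrum with $\sqrt S$ between 26.5~GeV and the upper edge, 122~GeV, can be realised. We also bound the Higgs self--coupling and resonant Higgs pair production for any number of singlets.
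\end{abstract}

\tableofcontents

%=========================================================================
\section{Introduction}
%=========================================================================

A scalar without SM charges can still interact renormalisably with ordinary matter, through the operator $H^\dagger H$~\cite{portal}. For $n$ real singlets $s_i$, each odd under its own Z$_2$, the interaction is
\be
\Delta V=\frac12\,H^\dagger H\sum_{i=1}^n a_i s_i^2\,.
\ee
Once the singlets acquire vacuum expectation values (VEVs), the Higgs field is shared among $n+1$ mass eigenstates $H_k$. In this work, we ask which masses and mixings of these states are compatible with a theory that is stable and perturbative up to the Planck scale.

The question arises because the measured Higgs and top masses point to a metastable SM vacuum~\cite{Buttazzo,Hiller}. Singlets help in two ways. Mixing raises the Higgs quartic coupling at tree level~\cite{Lebedev,EliasMiro}, and singlet loops raise its beta function~\cite{Gonderinger}. For $n=1$, Falkowski, Gross and Lebedev~\cite{FGL} integrated the one--loop equations numerically. They found an allowed band of the approximate shape $|\sin\theta|\propto1/m_2$ and observed that changing the portal coupling hardly enlarges it (see also~\cite{Pruna}). Numerical studies at two loops cover the complex singlet~\cite{Costa}, O($N$) and matrix models~\cite{Hiller} and, most recently, the general real singlet~\cite{Bosse}. For many singlets with \emph{no} quartic interactions, Basso, Fischer and van der Bij~\cite{Basso} noted that the SM mass bounds apply to a weighted mean of the squared masses, a quantity used earlier in Ref.~\cite{EspinosaGunion}.

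The general model above has $n(n+3)/2$ new quartic couplings, so a scan soon becomes impractical. The loop effect also grows with the number of fields: in the O($N$) model, the portal coupling needed for stability falls roughly as $N^{-1/2}$~\cite{Hiller}. One might therefore expect a large hidden sector to stabilise the vacuum with arbitrarily little mixing. We show that it cannot. Perturbativity limits the loop effect to a multiple of the tree--level one, and this multiple is bounded independently of $n$. We find its optimal value at small mixing for one singlet, for the O($N$) models and for the class as a whole. To our knowledge, the result is the first lower bound on the mixing that holds for all couplings and all $n$. For $n=1$, it locates the lower edge of the band of Ref.~\cite{FGL}, with the portal coupling left free, to within 14\% in $\sin\theta$.

The same estimates control the decays $H_k\to H_1H_1$. They give an upper bound on the total resonant rate for any $n$ and, for one singlet, a guaranteed minimal rate.

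We begin with the scalar potential and its sum rules. We then derive the stability and perturbativity bounds, relate them to the experimental constraints, and finally discuss Higgs pair production.

%=========================================================================
\section{The model}
%=========================================================================

With $H=(0,h/\sqrt2)$, the most general renormalisable Z$_2^n$--symmetric potential is
\be\label{pot}
V=\frac{\lh}{4}h^4+\frac14h^2\sum_i a_is_i^2+\frac14\sum_{ij}B_{ij}s_i^2s_j^2+\frac12\mu_h^2h^2+\frac12\sum_i\mu_i^2s_i^2\,,
\ee
where $B$ is symmetric. No assumption is made on the signs of $a_i$ or of the off--diagonal $B_{ij}$. We write $|a|$ for the Euclidean norm of a vector and $\|B\|$ for the operator norm of a matrix.

The case $n=1$, with $a=\lhs$ and $B=\ls$, is the model of Ref.~\cite{FGL}, and $n=2$ is the two--real--singlet model~\cite{TRSM}. Setting $n=N$, $a_i=\lhs$, $B_{ij}=\ls$ and all $\mu_i^2$ equal gives the O($N$) model, whose VEV we rotate into the direction $(1,\dots,1)$.

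We consider a minimum with $\langle h\rangle=v=246.2\GeV$ and $\langle s_i\rangle=w_i\neq0$ for every $i$.\footnote{This assumption is essential. A singlet without a VEV can stabilise the potential with no mixing at all~\cite{Gonderinger}.} The mass matrix has the entries
\be\label{mass}
\Mcal^2_{00}=2\lh v^2\,,\qquad \Mcal^2_{0i}=a_ivw_i\,,\qquad \Mcal^2_{ij}=2B_{ij}w_iw_j\,.
\ee
It is positive semidefinite, and hence so is $B$. Let $O^T\Mcal^2O=\diag(m_k^2)$ with $O$ orthogonal. The couplings of $H_k$ to SM fermions and gauge bosons are rescaled by $\xi_k=O_{0k}$, where $\sum_k\xi_k^2=1$. Massless states are allowed provided they have $\xi_k=0$, as the O($N$) Goldstone bosons do. The observed boson is $H_1$, and we choose $\xi_1>0$.

Two averages over the states with $\xi_k\ne0$ will be needed, together with their difference:
\be\label{means}
\bar m^2=\sum_k\xi_k^2m_k^2=2\lh v^2\,,\qquad
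\frac1{\hat m^2}=\sum_k\frac{\xi_k^2}{m_k^2}\,,\qquad
\Delta=\bar m^2-\hat m^2\,.
\ee
The difference $\Delta$ limits the portal couplings. For any vector $z$, the Cauchy--Schwarz inequality in the mass basis gives $\hat m^2z_0^2\le z^T\Mcal^2z$. Taking $z_0=\alpha/v$ and $z_i=e_i/w_i$, we obtain
\be
\alpha^2\Delta/v^2+2\alpha\,a\cdot e+2\,e^TBe\ge0
\ee
for all $\alpha$ and $e$. Hence $\Delta\ge0$, and the discriminant condition at $e=a$ yields
\be\label{portalbound}
|a|^2\le\frac{2\Delta}{v^2}\,\|B\|\,.
\ee
For $n=1$ and for the O($N$) model this is an equality, with $\Delta/(2v^2)=\lhs^2/(4\ls)$ being the threshold correction of Refs.~\cite{Lebedev,EliasMiro}.

We will state the numerical results in terms of
\be\label{Sdef}
S=\bar m^2-m_1^2=\sum_k\xi_k^2\,(m_k^2-m_1^2)\,,
\ee
which is $\sin^2\theta\,(m_2^2-m_1^2)$ for $n=1$. If $H_1$ is the lightest state with $\xi_k\neq0$, then $\hat m^2\ge m_1^2$ and so $S\ge\Delta$.

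Let us also record the trilinear couplings. Put $v_\alpha=(v,w_i)$ and let $\chi_\alpha$ be the fluctuations around the minimum. Up to a constant, the potential is $\frac12\sum\Mcal^2_{\alpha\beta}X_\alpha X_\beta$ with $X_\alpha=\chi_\alpha+\chi_\alpha^2/(2v_\alpha)$. Its cubic part is then $\frac16\sum\lambda_{jkl}H_jH_kH_l$, where
\be\label{tri}
\lambda_{jkl}=(m_j^2+m_k^2+m_l^2)\sum_\alpha\frac{O_{\alpha j}O_{\alpha k}O_{\alpha l}}{v_\alpha}\,.
\ee
For $n=2$, this form appears in Ref.~\cite{TRSM}.

%=========================================================================
\section{Vacuum stability and perturbativity}
%=========================================================================

As in Ref.~\cite{FGL}, we impose the tree--level relations at the scale $Q=m_t$ and evolve the couplings at one loop up to $m_P=2.4\times10^{18}\GeV$. We use the variable $t=\ln(Q/m_t)/(16\pi^2)$, which runs from 0 to $T=0.2354$, and denote $d/dt$ by a prime.

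The scalar loops contribute $\frac12{\rm Tr}\,(\partial^2V)^2$ to $V'$, where the trace includes all four components of $H$. Adding the SM gauge and top contributions gives
\begin{subequations}
\begin{align}
\lh'&=24\lh^2+2\gamma\lh+F+\tfrac12|a|^2\,,\label{rgh}\\
a_i'&=(12\lh+\gamma)\,a_i+4a_i^2+(La)_i\,,\label{rga}\\
B'&=2B^2+4(BD+DB)+8\,B\circ B+2\,aa^T\,.\label{rgB}
\end{align}
\end{subequations}
Here $(B\circ B)_{ij}=B_{ij}^2$, and
\be
D=\diag(B_{ii})\,,\qquad L=2B+4D\,.
\ee
The functions
\be
\gamma=6y_t^2-\tfrac32(3g_L^2+g_Y^2)\,,\qquad F=-6y_t^4+\tfrac38\left[2g_L^4+(g_L^2+g_Y^2)^2\right]
\ee
do not depend on the scalar couplings at this order. For $n=1$ we recover the equations of Ref.~\cite{FGL}.

We call a model \emph{viable} if, for all $t\in[0,T]$, the quartic part of the potential is positive and
\be\label{pert}
\lh\le2\pi\,,\qquad\|L\|\le\ell_{\max}=16\pi\,.
\ee
For $n=1$, the positivity requirement is the stability criterion of Ref.~\cite{FGL}. The bound on $L$ follows from tree--level unitarity. Indeed, $-L/(32\pi)$ is the high energy $s$--wave amplitude between the normalised states $s_is_i$, and its eigenvalues may not exceed $1/2$ in modulus.

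By an SM trajectory we mean a solution of (\ref{rgh}) with $a=0$. Such a trajectory stays in $[0,2\pi]$ when $2v^2\lh(0)$ lies in an interval $[m_-^2,m_+^2]$, the usual SM window for the Higgs mass. The critical trajectory $\lc(t)\geq0$ starts at $m_-^2/(2v^2)$ and has its first zero at some $t_c\le T$. We define
\be
\omega(t)=\exp\Big(-24\int_0^t\lc\Big)\le1\,,\qquad E=\max_{0\le t\le t_c}\,\exp\int_0^t(12\lc+\gamma)\,.
\ee

The hidden sector enters our bounds through two numbers only:
\be\label{pq}
(p,q)=\begin{cases}
\left(\dfrac{N+2}{N+8}\,,\ \dfrac{N}{N+8}\right)&\text{O($N$) model, including $N=1$,}\\[12pt]
\left(\dfrac{(n+2)^2}{n^2+6n+16}\,,\ \dfrac{n(n+2)}{n^2+6n+16}\right)&\text{$n$ singlets, arbitrary couplings,}\\[12pt]
(1,1)&\text{all $n$ at once.}
\end{cases}
\ee
With $\tau=T+p/\ell_{\max}$, we set
\be\label{KOmega}
K=\frac q\tau\int_0^{t_c}\frac{\omega(t)\,dt}{(1-t/\tau)^{2p}}\,,\qquad
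\frac1\Omega=\frac{4E}{v}\sqrt{\frac q\tau}\int_0^{t_c}\frac{dt}{(1-t/\tau)^{p}}\,.
\ee
Our results, which are exact statements about the one--loop equations, are the following.
\begin{itemize}
\item[(i)] Every viable model has $\bar m\le m_+$. If $\bar m<m_-$, then $\Delta>0$ and
\be\label{main}
\boxed{\ \frac1{\sqrt\Delta}\le\frac1\Omega+\sqrt{\frac{K}{m_-^2-\bar m^2}}\ }
\ee
This holds for any ordering of the masses.
\item[(ii)] Every set of masses $m_k>0$ and couplings $\xi_k$ with $\sum_k\xi_k^2=1$ and $m_-<\bar m<m_+$ is realised by a viable model of the form (\ref{pot}).
\item[(iii)] In the first and third cases of (\ref{pq}), the inequality (\ref{main}) becomes false if $K$ is replaced by a smaller number, whatever the value of $\Omega>0$.
\end{itemize}
The main result is (\ref{main}). For $\Delta\ll\Omega^2$ it says that singlet loops can make up a deficit $m_-^2-\bar m^2$ of at most $K\Delta$. The upper bound in (i) and statement (ii) extend the observation of Ref.~\cite{Basso} to singlets with quartic interactions.

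%=========================================================================
\subsection{Limits from perturbativity}
%=========================================================================

We first show that a viable model satisfies
\be\label{Lbound}
\|L(t)\|\le\frac p{\tau-t}\,,\qquad\|B(0)\|\le\frac q{2\tau}\,.
\ee

The starting point is that $B$ remains positive semidefinite as $t$ increases.\footnote{For the related statement that positivity of a purely scalar potential is preserved towards the ultraviolet, see Ref.~\cite{Rychkov}. The idea of applying unitarity to running couplings goes back at least to Ref.~\cite{Marciano}.} Define the invertible matrix $U$ by $U'=(B+4D)U$ and $U(0)=1$, and write $B=UCU^T$. Then (\ref{rgB}) becomes
\be
C'=U^{-1}\left(8\,B\circ B+2\,aa^T\right)(U^{-1})^T\,.
\ee
As long as $B\ge0$, the Schur product theorem gives $B\circ B\ge0$, so that $C(t)\ge B(0)$. A positive definite $B$ therefore never develops a zero eigenvalue. The semidefinite case follows by continuity in the initial data.

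Next, (\ref{rgB}) and $L^2=4B^2+8(BD+DB)+16D^2$ give
\be\label{Lflow}
L'=L^2+48D^2+8\diag\big((B^2)_{ii}\big)+16\,B\circ B+4\,aa^T+8\diag(a_i^2)\,.
\ee
Every term on the right is positive semidefinite. Fix a unit vector $e$, independent of $t$, and put
\be
b=\frac1n\,e^TBe\,,\qquad d=e^TDe\,,\qquad\ell=e^TLe=2nb+4d\,.
\ee
Since $|B_{ij}|\le\sqrt{B_{ii}B_{jj}}$, we have $nb\le(\sum_i|e_i|\sqrt{B_{ii}})^2\le nd$. Thus $d=b+f$ with $b,f\ge0$, and $\ell=2(n+2)b+4f$. The Cauchy--Schwarz inequality also gives
\be
e^TL^2e\ge\ell^2\,,\qquad e^TD^2e\ge d^2\,,\qquad\sum_ie_i^2(B^2)_{ii}\ge\sum_ie_i^2(Be)_i^2\ge nb^2\,.
\ee
Keeping the first three terms of (\ref{Lflow}), we find
\be
\ell'-\ell^2\ge8(n+6)\,b^2+96\,bf+48f^2\ge\frac{2(n+6)}{(n+2)^2}\,\ell^2\,.
\ee
In the last step the coefficients of $b^2$ agree. Those of $bf$ and $f^2$ on the right are $32(n+6)/(n+2)\le96$ and $32(n+6)/(n+2)^2\le48$.

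We have shown that $\ell'\ge\ell^2/p$, with $p$ from the second line of (\ref{pq}). If $\ell(t)>0$, integration up to $T$ gives $1/\ell(t)\ge1/\ell_{\max}+(T-t)/p$, that is, $\ell(t)\le p/(\tau-t)$. Moreover, $e^TBe\le n\ell/(2n+4)$. Maximising over $e$ proves (\ref{Lbound}) with $q=np/(n+2)$.

The weaker inequalities $\ell'\ge\ell^2$ and $e^TBe\le\ell/2$ hold for every $n$ and give $p=q=1$. In the O($N$) model, $\|B\|=N\ls$, $\|L\|=2(N+2)\ls$ and $\ls'\ge2(N+8)\ls^2$, which gives the first line of (\ref{pq}).

%=========================================================================
\subsection{Limits from stability}
%=========================================================================

The portal term in (\ref{rgh}) is non--negative. Hence $\lh$ lies on or above the SM trajectory with the same initial value, and $\bar m\le m_+$ follows.

For the lower bound, we compare $\lh$ with the critical trajectory. The difference $u=\lc-\lh$ obeys
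\be
u'=\left[24(\lh+\lc)+2\gamma\right]u-\tfrac12|a|^2\,.
\ee
The combination $24\lh+2\gamma$ also governs the growth of $|a|^2$, by (\ref{rga}). It can therefore be removed from both equations at once. Defining
\be
Z(t)=\exp\int_0^t(12\lh+\gamma)\,,\qquad x=\frac{|a|}{Z}\,,
\ee
we obtain the identity
\be\label{identity}
\frac{2v^2\,\omega(t)\,u(t)}{Z(t)^2}=m_-^2-\bar m^2-v^2\int_0^t\omega\,x^2\,.
\ee

Now let the model be viable with $\bar m<m_-$. Then $u(0)>0$ and $u(t_c)=-\lh(t_c)\le0$, so $u$ has a first zero $t_1\le t_c$. At this point,
\be\label{deficit}
m_-^2-\bar m^2=v^2\int_0^{t_1}\omega\,x^2\,.
\ee
In particular, $a$ does not vanish identically. Since $a=0$ is preserved by (\ref{rga}), it vanishes nowhere, and (\ref{portalbound}) gives $\Delta>0$. Combining (\ref{portalbound}) with (\ref{Lbound}),
\be\label{x0}
x(0)^2\le\frac{q\,\Delta}{\tau v^2}\,.
\ee

It remains to bound the growth of $x$. On $[0,t_1]$ we have $\lh\le\lc$ and therefore $Z\le E$. Using $\sum_ia_i^3\le|a|^3$ and (\ref{Lbound}) in (\ref{rga}),
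\be\label{xflow}
\frac{x'}x=\frac{a^TLa+4\sum_ia_i^3}{|a|^2}\le\frac p{\tau-t}+4E\,x\,.
\ee
The function $y=x\,(1-t/\tau)^p$ thus satisfies $(1/y)'\ge-4E\,(1-t/\tau)^{-p}$. Integrating from the initial value (\ref{x0}), we get
\be\label{ybound}
\frac1{y(t)}\ge v\sqrt{\frac\tau q}\left(\frac1{\sqrt\Delta}-\frac1\Omega\right),\qquad0\le t\le t_1\,.
\ee
If the bracket is not positive, (\ref{main}) holds trivially. Otherwise, inserting (\ref{ybound}) in (\ref{deficit}) and extending the integral to $t_c$ gives
\be
m_-^2-\bar m^2\le K\left(\frac1{\sqrt\Delta}-\frac1\Omega\right)^{-2},
\ee
which is (\ref{main}). This completes the proof of (i).

The argument also covers a complex singlet of unit charge under a hidden U(1) with gauge coupling $g_X$ and no kinetic mixing. The O(2) equations then receive the terms $-6g_X^2\lhs$ in $\lhs'$ and $-12g_X^2\ls+6g_X^4$ in $\ls'$~\cite{Duch}. The first only lowers $x'$, so the inequality in (\ref{xflow}) survives. The second gives $\ls'\ge14\ls^2+6(\ls-g_X^2)^2$. With $\|L\|=8\ls$ and $\|B\|=2\ls$, both (\ref{Lbound}) and (\ref{main}) hold for $(p,q)=(4/7,2/7)$.

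%=========================================================================
\subsection{Sufficiency and optimality}
%=========================================================================

\paragraph{\underline{Statement (ii):}}
Choose an orthogonal matrix $O$ with $O_{0k}=\xi_k$ and form $\Mcal^2=O\diag(m_k^2)\,O^T$. Rotations and reflections of the singlets leave $m_k$ and $\xi_k$ unchanged. We use them to make the singlet block diagonal and all $\Mcal^2_{0i}$ non--negative. We then set $w_i=w$, read off the couplings from (\ref{mass}), and choose $\mu_h^2$ and $\mu_i^2$ to make this point stationary.

Initially $a_i\ge0$, $B_{ij}\ge0$ and $B_{ii}>0$. The flow preserves these signs, because in this region $B'_{ij}\ge0$, and $a_i'\ge0$ whenever $a_i=0$. Also $\lh>\lc\ge0$, since $\bar m>m_-$. The quartic potential is therefore positive. As $w\to\infty$, the initial values of $a$ and $B$ tend to zero, and the solution converges uniformly on $[0,T]$ to an SM trajectory lying strictly below $2\pi$. Hence (\ref{pert}) holds for large enough $w$.\footnote{The required $w$ is a multiple of the largest mass $M$ that depends only on $\bar m$. Taking norms in (\ref{rga}) and (\ref{rgB}) shows that $(\lh,|a|,\|B\|)$ is bounded above by the $n=1$ solution with the same initial values. These obey $\|B\|\le M^2/(2w^2)$ and $|a|\le m_+M/(vw)$.}

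\paragraph{\underline{Statement (iii):}}
Consider the O($N$) model and fix $0<\kappa<K$. Choose $\tilde\tau>\tau$ and $t_0<t_c$ such that
\be
\tilde K(t)=\frac q{\tilde\tau}\int_0^t\frac{\omega(s)\,ds}{(1-s/\tilde\tau)^{2p}}
\ee
exceeds $\kappa$ at $t=t_0$. For small $\Delta>0$, take the initial values
\be
N\ls=\frac q{2\tilde\tau}\,,\qquad\lhs=\frac{\sqrt{2\ls\Delta}}{v}\,,\qquad\bar m^2=m_-^2-\kappa\Delta\,.
\ee
As $\Delta\to0$, we have $\lh\to\lc$, $\|L\|\to p/(\tilde\tau-t)$ and $x(t)/x(0)\to(1-t/\tilde\tau)^{-p}$, uniformly on $[0,T]$. In particular, (\ref{pert}) holds for small $\Delta$.

The right--hand side of (\ref{identity}) is now $\Delta\,[\kappa-\tilde K(t)+o(1)]$. This is negative on $[t_0,T]$, so $\lh>\lc\ge0$ there. On $[0,t_0]$, $\lc$ is bounded away from zero, so $\lh>0$ there too. Since $\lhs$ and $\ls$ stay positive, the model is viable.

We have thus constructed viable models with $(m_-^2-\bar m^2)/\Delta=\kappa$ and arbitrarily small $\Delta$. They violate (\ref{main}) if $K$ is replaced by any number below $\kappa$. Letting $N\to\infty$ gives the same conclusion for $(p,q)=(1,1)$. Note that this optimality refers to the near--critical limit $m_1\to m_-$. We do not claim that the numerical bounds below are attained.

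%=========================================================================
\subsection{The allowed window}
%=========================================================================

Let $H_1$ be the lightest state with $\xi_k\ne0$, and let the SM be metastable, so that $S_c\equiv m_-^2-m_1^2>0$. Since $\Delta\le S$, a viable model has either $S\ge S_c$ or
\be\label{Sineq}
\frac1{\sqrt S}\le\frac1\Omega+\sqrt{\frac K{S_c-S}}\,.
\ee
The left side decreases with $S$ and the right side increases, so they are equal at a single point $S_{\min}\in(0,S_c)$. We conclude that
\be\label{window}
0<S_{\min}\le S\le m_+^2-m_1^2\,.
\ee
With $p=q=1$, this holds for all $n$ with the same $S_{\min}$.

To obtain numbers, we use $\omega\le1$ and $t_c\le T$ in (\ref{KOmega}):
\be\label{closed}
K\le q\,J_{2p}\,,\qquad\Omega\ge\frac v{4E\sqrt{q\tau}\,J_p}\,,\qquad J_\alpha=\int_{1-T/\tau}^1\frac{d\sigma}{\sigma^\alpha}\,.
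\ee
A rough bound on $E$ suffices. We take $y_t=0.93$, $g_3=1.16$, $g_L=0.64$ and $g_Y=0.35$ at $t=0$~\cite{FGL}, and use the fact that the critical trajectory stays below $0.14$~\cite{Buttazzo}. Dropping the electroweak terms from the running of $y_t$ overestimates it, and freezing $g_Y$ underestimates $g_Y$. In terms of the initial couplings, the one--loop solutions then give
\begin{align}
\int_0^t(12\lc+\gamma)\le{}&\Big(1.68-\frac32g_Y^2\Big)t-\frac{27}{38}\ln\Big(1+\frac{19}3g_L^2t\Big)\nonumber\\
&-\frac23\ln\Big[1-\frac{9y_t^2}{2g_3^2}\Big(1-(1+14g_3^2t)^{-1/7}\Big)\Big]\,.
\end{align}
The right side increases on $[0,T]$ and equals $0.66$ at $T$, so $E<2$.

The proofs use no property of $F(t)$ other than continuity. For each edge of the window, we may therefore absorb into $F$ the higher--order SM terms evaluated on the limiting trajectory, and take $m_\pm$ from the literature. For $m_1=125.20\GeV$, a top pole mass of $172.4\GeV$ and $\alpha_s(m_Z)=0.1180$, positivity of the running SM quartic coupling requires a Higgs mass above $m_-=127.97\GeV$~\cite{Hiller}. The condition $\lh\le2\pi$ gives $m_+=175\GeV$, with an uncertainty of about 1~GeV~\cite{Ellis}.\footnote{These references use cutoffs of about $10^{19}\GeV$ and $2\times10^{18}\GeV$, respectively. We neglect the difference from $m_P$, as the critical trajectory is almost flat in this range.} Thus
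\be
\sqrt{S_c}=26.5\GeV\,,\qquad\sqrt{m_+^2-m_1^2}=122\GeV\,,
\ee
and by (ii) every spectrum with $\sqrt S$ between these values can be realised. The lower bounds that follow from (\ref{Sineq}) are listed in Table~\ref{tab:bounds}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
hidden sector&$p$&$q$&$K\le$&$\Omega$ [GeV] $\ge$&$\sqrt S$ [GeV] $>$\\ \hline\hline
one real singlet&$1/3$&$1/9$&0.233&137&22.9\\ \hline
complex, global U(1)&$2/5$&$1/5$&0.496&96.0&19.8\\ \hline
two real singlets&$1/2$&$1/4$&0.802&77.7&17.3\\ \hline
complex, gauged U(1)&$4/7$&$2/7$&1.11&67.7&15.6\\ \hline
four real singlets&$9/14$&$3/7$&2.01&51.5&12.4\\ \hline
ten real singlets&$9/11$&$15/22$&5.06&34.4&8.4\\ \hline
any number&1&1&11.84&23.8&5.7\\ \hline
\end{tabular}
\end{center}
\caption{Lower bounds on $\sqrt S$ in viable models, valid for all values of the hidden sector couplings. They follow from (\ref{Sineq}) and (\ref{closed}) with $E=2$ and $S_c=701\GeV^2$.}
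\label{tab:bounds}
\end{table}

For the model of Ref.~\cite{FGL}, the window reads
\be\label{n1}
22.9\GeV<|\sin\theta|\sqrt{m_2^2-m_1^2}\lesssim122\GeV
\ee
for any $\lhs$ of either sign. At $m_2=500\GeV$, for example, $|\sin\theta|>0.047$ is necessary, while $0.055<|\sin\theta|<0.25$ can always be realised.

The numerical values are subject to the following qualifications.
\begin{itemize}
\item The main parametric uncertainty is the top mass. The SM becomes stable, and the lower bounds disappear, at a pole mass of $171.04\GeV$. This is $1.9\sigma$ below the value extracted from cross sections~\cite{Hiller}. Eq.~(\ref{Sineq}) applies to any updated $S_c$.
\item We omit two--loop terms involving the new couplings or the displacement from the limiting SM trajectory. We also omit singlet loop corrections to (\ref{mass}), so the numbers are meant for masses up to the TeV range. The strongly coupled walking solutions found at two loops in Ref.~\cite{Hiller} lie outside our analysis.
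\item For one singlet, the choice of $\ell_{\max}$ hardly matters. Demanding only the absence of a Landau pole gives $K\le1/3$ and $\Omega\ge126\GeV$, and hence $\sqrt S>21.7\GeV$. The entries for large $n$ are more sensitive, but a positive $n$--independent bound exists even for $\ell_{\max}=\infty$. Indeed, the proof of (\ref{main}) applies with $\lc$ replaced by any SM trajectory that starts above $m_1^2/(2v^2)$ and first vanishes before $T$, and the integrals (\ref{KOmega}) are then finite.
\end{itemize}

%=========================================================================
\section{Experimental constraints}
%=========================================================================

From here on we consider the model (\ref{pot}) with $H_1$ the lightest scalar, $m_1<m_2\le\dots\le m_{n+1}\equiv M$. We do not perform a new fit. Instead, we show how the indirect constraints act on the window (\ref{window}).

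%=========================================================================
\subsection{Limits from electroweak precision data}
%=========================================================================

At one loop, each $H_k$ enters the $W$ and $Z$ propagators like an SM Higgs boson of mass $m_k$, weighted by $\xi_k^2$. If an observable is shifted by $\sin^2\theta\,\phi(m_2)$ for one singlet~\cite{FGL}, its shift for $n$ singlets is therefore
\be
\sum_{k\ge2}\xi_k^2\,\phi(m_k)=\sum_{k\ge2}\rho_k\,\frac{S\,\phi(m_k)}{m_k^2-m_1^2}\,,\qquad\rho_k=\frac{\xi_k^2(m_k^2-m_1^2)}S\,.
\ee
The weights $\rho_k$ are non--negative and sum to one. The prediction is thus an average of one--singlet predictions with the same $S$. Since $\chi^2$ is convex in the shifts,
\be
\chi^2\le\max_{k\ge2}\ \chi^2_{n=1}\Big(m_k,\ \sin^2\theta=\frac S{m_k^2-m_1^2}\Big)\,.
\ee
Wherever the one--singlet band passes a given $\chi^2$ threshold, so does every model with the same $S$ and with all its new masses in that range.

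%=========================================================================
\subsection{Limits from Higgs coupling measurements}
%=========================================================================

The signal strength of $H_1$ is $\mu=\xi_1^2$ in every channel. From (\ref{Sdef}) and (\ref{window}),
\be\label{mu}
\frac{S_{\min}}{M^2-m_1^2}\le1-\mu\le\frac{m_+^2-m_1^2}{m_2^2-m_1^2}\,.
\ee
Spreading the mixing over many states weakens each resonance, but it cannot remove the deficit in $\mu$.

In view of the measurements $\mu=1.05\pm0.06$~\cite{ATLAS} and $\mu=1.002\pm0.057$~\cite{CMS}, we impose $\mu\ge0.9$. The whole window satisfies this when $m_2\gtrsim410\GeV$, for any $n$. Conversely, a limit on $1-\mu$ bounds the heaviest mass from below. For instance, a future limit $1-\mu<0.004$ would require $M>380\GeV$ for one singlet, $M>300\GeV$ for two, and $M>150\GeV$ for any number.

%=========================================================================
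\section{Prospects for observing $H_k\to H_1H_1$}
%=========================================================================

By (\ref{tri}), the couplings relevant to Higgs pair production are
\be
\lambda_{11k}=\frac{2m_1^2+m_k^2}v\,(\mu\,\xi_k+\eta_k)\,,\qquad\eta_k=v\sum_i\frac{O_{i1}^2O_{ik}}{w_i}\,.
\ee
A large $\eta_k$ needs a small singlet VEV, which perturbativity forbids. Eq.~(\ref{rgB}) gives $B_{ii}'\ge18B_{ii}^2$, and hence $B_{ii}(0)\le1/(18T)$. Since $O_{i1}^2\le1-\mu$, we also have
\be
2B_{ii}w_i^2=\sum_kO_{ik}^2m_k^2\ge\mu\,m_2^2+(1-\mu)\,m_1^2\equiv m_s^2\,.
\ee
It follows that
\be
\frac v{|w_i|}\le r\equiv\frac v{3\sqrt T\,m_s}<\frac{170\GeV}{m_s}\,.
\ee
The orthogonality of $O$ and $\sum_iO_{i1}^2=1-\mu$ now give bounds that do not depend on $n$:
\be\label{eta}
|\eta_1|\le r\,(1-\mu)^{3/2}\,,\qquad\sum_k\eta_k^2=v^2\sum_i\frac{O_{i1}^4}{w_i^2}\le r^2(1-\mu)^2\,.
\ee

The tree--level Higgs self--coupling in SM units is $\kappa_\lambda=\mu^{3/2}+\eta_1$. Since $m_s\ge m_1$, we have $r<1.36$. For $\mu\ge0.9$, Eq.~(\ref{eta}) then implies
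\be
0.81\le\kappa_\lambda\le1\,.
\ee
No viable model of this class enhances the self--coupling at tree level, however many singlets it contains.

Let us turn to resonant production, treated in the narrow width approximation. Let $\sigma_{\rm SM}(m)$ and $\Gamma_{\rm SM}(m)$ be the production cross section and width of an SM Higgs boson of mass $m$. For $m>2m_1$ we define
\be
R(m)=\frac{(2m_1^2+m^2)^2}{32\pi v^2\,m\,\Gamma_{\rm SM}(m)}\sqrt{1-\frac{4m_1^2}{m^2}}\,,\qquad{\cal B}(m)=\frac{R(m)}{1+R(m)}\,,
\ee
and we set both to zero below threshold. Put $X=\xi_k^2$ and $Y=R(m_k)(\mu\xi_k+\eta_k)^2$. Decays into other scalars can only lower the branching ratio, so $\xi_k^2\,{\rm BR}(H_k\to H_1H_1)\le XY/(X+Y)$. The last expression is the minimum over $\alpha$ of $\alpha^2X+(1-\alpha)^2Y$. Choosing $\alpha={\cal B}(m_k)$,
\be
\xi_k^2\,{\rm BR}(H_k\to H_1H_1)\le{\cal B}\left[{\cal B}\,\xi_k^2+(1-{\cal B})(\mu\xi_k+\eta_k)^2\right]\le{\cal B}\,\big(|\xi_k|+|\eta_k|\big)^2\,.
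\ee
We now sum over $k\ge2$, using (\ref{eta}) and the triangle inequality. The total rate $\sigma_{\rm res}=\sum_k\sigma(pp\to H_k)\,{\rm BR}(H_k\to H_1H_1)$ satisfies
\be\label{upper}
\sigma_{\rm res}\le(1-\mu)\left(1+r\sqrt{1-\mu}\right)^2\max_{m_2\le m\le M}\big[\sigma_{\rm SM}(m)\,{\cal B}(m)\big]\,.
\ee
For $m_2>2m_1$ and $\mu\ge0.9$, we have $r<0.71$ and the squared factor is below 1.5. The prefactor $1-\mu$ is itself limited by (\ref{mu}).

For one singlet there is a lower bound as well. Again let $m_2>2m_1$ and $\mu\ge0.9$, and write $s=|\sin\theta|$. Eq.~(\ref{eta}) gives $|\mu\xi_2+\eta_2|\ge s\,G(s)$ with $G(s)=1-s^2-0.71s$, so the branching ratio is at least $G(s)^2\,{\cal B}$. The function $s\,G(s)$ increases for $s^2\le0.1$, and we may evaluate it at the lower limit in (\ref{n1}). There $s<0.106$ and $G>0.913$, so that
\be\label{lower}
\sigma_{\rm res}\ge\frac{(20.9\GeV)^2}{m_2^2-m_1^2}\ \sigma_{\rm SM}(m_2)\,{\cal B}(m_2)\,.
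\ee
For central SM inputs, a search that reaches this rate at a given mass either finds $H_2$ or excludes, at that mass and for every $\lhs$, stabilisation of the vacuum by the model of Ref.~\cite{FGL}.

%=========================================================================
\section{Summary and conclusions}
%=========================================================================

We have studied the Higgs portal with an arbitrary number of singlets, all of which acquire VEVs. The portal couplings are bounded by the product of the singlet self--couplings and a measurable moment of the mass spectrum. Perturbativity bounds the self--couplings independently of the number of fields. Together, these facts lead to the inequality (\ref{main}), which limits how much singlet loops can add to the tree--level stabilisation of the vacuum.

If the SM is metastable and $H_1$ is the lightest state that mixes, a stable and perturbative theory therefore needs a minimal amount of mixing. With the new couplings treated at one loop and central SM inputs, $\sqrt S$ must exceed 22.9~GeV for one singlet, 17.3~GeV for two and 5.7~GeV for any number. Every spectrum with $\sqrt S$ between 26.5~GeV and the upper edge at 122~GeV can be realised. We have not determined the exact boundary between our lower bounds and 26.5~GeV.

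When all new scalars are heavier than $H_1$, the window implies a deficit in the Higgs signal strength and, given present data, a tree--level self--coupling between 0.81 and 1 in SM units. Resonant Higgs pair production is bounded from above by (\ref{upper}) for any number of singlets, and from below by (\ref{lower}) in the minimal model.

\end{document}
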